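\documentclass[oneside,english]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Log}{\mathrm{Log}^{+}(\tau)}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\rk}{rk}

\title[A Young inequality for Brown measures]{A Young inequality and an atom formula for the Brown measure of an $R$-diagonal perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L54. Secondary: 31A05, 47A55}
\keywords{Free probability, Brown measure, $R$-diagonal operators, Young's inequality, atoms}

\begin{document}

\begin{abstract}
Let $X_1$ and $X_2$ be $*$-free, possibly unbounded operators, and let $X_2$ be $R$-diagonal. We show that the mass which the Brown measure of $X_1+X_2$ carries above any given density level is at most an absolute constant times the corresponding mass for $X_2$. In particular, the densities satisfy the sharp inequality $\|\rho_{X_1+X_2}\|_\infty\le\|\rho_{X_2}\|_\infty$, as well as $\|\rho_{X_1+X_2}\|_p\le C^{1/p}\|\rho_{X_2}\|_p$. Majorization, that is, the first statement with constant one, is false in general. We also compute the mass of every atom of the Brown measure from the kernels of the powers of $X_1-\lambda$, without assuming that $X_1$ is normal.
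\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal A$ be a von Neumann algebra with a faithful normal tracial state $\tau$, let $\widetilde{\mathcal A}$ be the algebra of affiliated operators, and let $\Log$ consist of those $T\in\widetilde{\mathcal A}$ with $\tau(\log^+|T|)<\infty$. The Brown measure \cite{Brown,HS1} of $T\in\Log$ is the probability measure $\mu_T$ determined by
\[
U_T(\lambda):=\tau(\log|T-\lambda|^2)=\int_\CC\log|z-\lambda|^2\,d\mu_T(z),\qquad\lambda\in\CC.
\]
We normalize the area measure $A$ so that the unit disk has measure one. Then $\mu_T=\db\partial U_T\,dA$ in the sense of distributions. We write $\rho_T$ for the density of $\mu_T$ when there is one, $\ker T$ for the projection onto the null space of $T$, and $\rk T=1-\tau(\ker T)$.

Throughout the paper, $X_1,X_2\in\Log$ are $*$-free, $X_2\ne0$ is $R$-diagonal, and $X=X_1+X_2$. Bercovici, Kitagawa, and Zhong \cite{BKZ} proved, for nonscalar $X_1$, that $\mu_X$ has no singular continuous part, and that it has a positive real-analytic density on an open set which is dense in its support. They also showed that
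\begin{equation}\label{eq:normal}
\mu_X(\{\lambda\})=\bigl(\tau(\ker(X_1-\lambda))+\tau(\ker X_2)-1\bigr)_+\quad\text{if $X_1$ is normal.}
\end{equation}
For general $X_1$ they expressed the mass of an atom as a limit of integrals of singular numbers, and they gave upper and lower bounds, both of which can be strict.

Their theorem does not say how large the density can be. For classical convolution this question is answered by Young's inequality, and for free selfadjoint summands by Voiculescu's inequality $\|\rho_{\mu\boxplus\nu}\|_p\le\|\rho_\nu\|_p$ \cite{V} (see also \cite{GSS}). In the $R$-diagonal setting, bounds independent of $X_1$ seem to be known only for special $X_2$. If $X_2$ is a standard circular operator, then $\rho_X\le1$. This is due to Ho and Zhong \cite{HZ} for selfadjoint $X_1$, and to Belinschi, Yin, and Zhong \cite{BYZ} in general. For a circular Cauchy operator the same bound can be read from a formula of Haagerup and Schultz \cite{HS2}. The upper bounds in \cite{BKZ} are local and depend on both summands. Other regularity results concern the edge of the support for circular $X_2$ \cite{EJ}, and the support and positivity of the density for freely infinitely divisible $X_2$ \cite{KPZ}.

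We prove a Young inequality for every $R$-diagonal $X_2$, and we find the form of \eqref{eq:normal} that holds for every $X_1$. For a probability measure $\mu=\rho\,dA+\mu_{\rm sing}$ and $c>0$, define the \emph{excess} of $\mu$ over $c$ by
\[
\Ex_c(\mu)=\sup_{E\text{ Borel}}\bigl(\mu(E)-cA(E)\bigr)=\int_\CC(\rho-c)_+\,dA+\mu_{\rm sing}(\CC).
\]

\begin{thm}[Theorems \ref{thm:young} and \ref{thm:atoms}]\label{thm:main}
There is an absolute constant $C$ such that the following statements hold for all $X_1$ and $X_2$ as above.
\begin{enumerate}
\item $\Ex_c(\mu_X)\le C\,\Ex_c(\mu_{X_2})$ for every $c>0$.
\item If $\mu_{X_2}$ is absolutely continuous, then so is $\mu_X$, and
\[
\|\rho_X\|_\infty\le\|\rho_{X_2}\|_\infty,\qquad
\|\rho_X\|_p\le C^{1/p}\|\rho_{X_2}\|_p\quad(1\le p<\infty).
\]
\item Put $d_n(\lambda)=\tau(\ker(X_1-\lambda)^n)-\tau(\ker(X_1-\lambda)^{n-1})$. For every $\lambda\in\CC$,
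\[
\mu_X(\{\lambda\})=\sum_{n\ge1}\bigl(d_n(\lambda)+\tau(\ker X_2)-1\bigr)_+.
\]
\end{enumerate}
\end{thm}

The hypothesis of (2) holds exactly when $X_2$ is injective and is not a multiple of a unitary. Taking $X_1=0$ shows that the $L^\infty$ bound is attained for each such $X_2$, and that (1) determines $\sup_{X_1}\Ex_c(\mu_X)$ up to the factor $C$. One might expect (1) to hold with $C=1$, as it does for classical convolution. We prove this for the circular Cauchy operator, and we disprove it in general. We also show that (1) fails for every $C$ if $X_2$ is only assumed to have a rotation invariant distribution. Our proof gives $C<10^9$, and we have not tried to optimize this value. We do not know whether the factor $C^{1/p}$ in (2) can be removed for $1<p<\infty$.

If $X_1$ is a matrix, $d_n(\lambda)$ is the normalized number of its Jordan blocks at $\lambda$ of size at least $n$. Thus (3) is a counterpart for Brown measures of the fact that a generic perturbation of rank $r$ destroys the $r$ largest Jordan blocks at each eigenvalue \cite{HM,MD}.

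Our starting point is the determinant formula of \cite{BKZ}. We rewrite it so that $X_2$ enters only through the radial quantile function of $\mu_{X_2}$. The formula then assigns a quantile $t(\lambda)$ to each point $\lambda$, and it makes sense for quantile functions that do not come from any operator. The density at $\lambda$ turns out to be controlled by the value of $\rho_{X_2}$ on the circle with quantile $t(\lambda)$ and by its mean over the enclosed disk. This gives the $L^\infty$ bound. For (1) we must also estimate integrals over the level curves of $t$. These curves have interior tangent disks, so the argument of Heintze and Karcher \cite{HK} bounds the integrals by areas. We bound the areas by changing the quantile function.

Section 2 contains the formula for $U_X$, and Section 3 the pointwise analysis of the density. Parts (1) and (2) of Theorem \ref{thm:main} are proved in Section 4.1, and part (3) in Section 4.2. Section 5 is devoted to examples and counterexamples.

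\section{Logarithmic integrals and radial quantiles}

For $0\ne Z\in\Log$, the function
\[
t_Z(y)=\tau\bigl(Z^*Z(Z^*Z+y)^{-1}\bigr),\qquad y>0,
\]
is a decreasing analytic diffeomorphism of $(0,\infty)$ onto $(0,\rk Z)$. Define $\sigma_Z$ on $(0,1)$ by
\[
\sigma_Z(t)=\frac{yt}{1-t}\quad\text{if }t=t_Z(y),\qquad\qquad\sigma_Z(t)=0\quad\text{if }t\ge\rk Z.
\]
Thus, for $0<t<1$ and $\xi>0$,
\begin{equation}\label{eq:sign}
\sigma_Z(t)-\xi\quad\text{has the same sign as}\quad t_Z\bigl(\xi(1-t)/t\bigr)-t.
\end{equation}
For $t<\rk Z$, the number $1/\sigma_Z(t)$ is the $S$-transform of $Z^*Z$ at $-t$. We use the following facts from \cite{HL} and \cite[Lemma 4.8 and Theorem 4.17]{HS1}. The function $\sigma_Z$ is continuous and nonincreasing, with limits $\tau(|Z|^2)$ at $0$ and $1/\tau(|Z|^{-2})$ at $1$. If $Z$ is $R$-diagonal, then $\mu_Z$ is rotation invariant, and the law of $|z|^2$ under $\mu_Z$ is the law of $\sigma_Z$ under Lebesgue measure on $(0,1)$. Multiplying an arbitrary $Z$ by a free Haar unitary, we see that
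\begin{equation}\label{eq:total}
\int_0^1\log\sigma_Z(t)\,dt=\tau(\log|Z|^2).
\end{equation}

\begin{lem}\label{lem:partial}
If $y>0$ and $t=t_Z(y)$, then
\[
\int_0^t\log\sigma_Z=\tau(\log(Z^*Z+y))-(1-t)\log y+t\log t+(1-t)\log(1-t).
\]
\end{lem}

\begin{proof}
At $t=t_Z(y)$, the partial derivatives of the right side in $y$ and $t$ are $0$ and $\log\sigma_Z(t)$. It therefore suffices to show that the right side tends to $0$ as $y\to\infty$. Its first two terms add up to $\tau(\log(1+Z^*Z/y))+t_Z(y)\log y$. This tends to $0$ by dominated convergence, because concavity of the logarithm gives $\frac u{u+y}\log y\le\log\frac{uy+y}{u+y}\le\log(1+u)$ for $u\ge0$.
\end{proof}

For a nondecreasing function $x:(0,1)\to[0,\infty)$ with $\log^+x$ integrable, put
\[
V_x(\lambda)=\int_0^1\log\max\{\sigma_{\lambda-X_1}(t),x(t)\}\,dt.
\]
The next statement is a reformulation of \cite[Proposition 3.5]{BKZ}.

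\begin{prop}\label{prop:potential}
Suppose that $X_1$ is not a scalar, and let $x(t)=\sigma_{X_2}(1-t)$. Then $U_X=V_x$ outside a finite set.
\end{prop}

\begin{proof}
Let $Z=\lambda-X_1$. By \cite[Corollary 2.4, Lemma 3.2, and Proposition 3.5]{BKZ}, one of the following holds for each $\lambda$ outside a finite set.
\begin{enumerate}
\item[(a)] $\tau(|X_2|^2)\le1/\tau(|Z|^{-2})$ and $U_X(\lambda)=\tau(\log|Z|^2)$.
\item[(b)] $\tau(|Z|^2)\le1/\tau(|X_2|^{-2})$ and $U_X(\lambda)=\tau(\log|X_2|^2)$.
\item[(c)] There are $\eta_1,\eta_2>0$ such that
\begin{gather*}
\eta_1\tau((|Z|^2+\eta_1^2)^{-1})=\eta_2\tau((|X_2|^2+\eta_2^2)^{-1})=(\eta_1+\eta_2)^{-1},\\
U_X(\lambda)=\tau(\log(|Z|^2+\eta_1^2))+\tau(\log(|X_2|^2+\eta_2^2))-2\log(\eta_1+\eta_2).
\end{gather*}
\end{enumerate}
We have $x\le\sigma_Z$ in case (a) and $\sigma_Z\le x$ in case (b), so \eqref{eq:total} applies. In case (c), put $t=\eta_2/(\eta_1+\eta_2)$. Then $t_Z(\eta_1^2)=t$ and $t_{X_2}(\eta_2^2)=1-t$, so that $\sigma_Z(t)=x(t)=\eta_1\eta_2$. Hence $V_x(\lambda)=\int_0^t\log\sigma_Z+\int_0^{1-t}\log\sigma_{X_2}$, which equals $U_X(\lambda)$ by Lemma \ref{lem:partial}.
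\end{proof}

\section{The calculation of the density}

In this section $X_1$ is bounded and is not a scalar. The operator $X_2$ is replaced by a function of the following kind.

\begin{defn}
A \emph{profile} is a $C^1$ bijection $x:(0,\omega)\to(0,\infty)$ with $x'>0$, where $0<\omega\le1$. It is \emph{full} if $\omega=1$ and $\log x$ is integrable.
\end{defn}

Fix a profile $x$. For $\lambda\in\CC$ and $Z=\lambda-X_1$, there is exactly one $t=t(\lambda)\in(0,\omega)$ with $\sigma_Z(t)=x(t)$. Put $y(t)=x(t)(1-t)/t$. By \eqref{eq:sign},
\begin{equation}\label{eq:level}
t(\lambda)-s\quad\text{has the same sign as}\quad t_Z(y(s))-s,\qquad0<s<\omega.
\end{equation}
From now on $x$, $x'$, and $y$ are evaluated at $t(\lambda)$ unless an argument is shown. We set
\begin{gather*}
h=Z^*Z+y,\qquad k=ZZ^*+y,\qquad P=yh^{-1},\qquad Q=yk^{-1},\\
q=\tau(P^2),\qquad v=\tau(P-P^2),\qquad\gamma=y\,\tau(Zh^{-2}),\qquad G=\tau(h^{-1}Z^*).
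\end{gather*}
The positive contractions $P$ and $Q$ have the same distribution, with mean $1-t$. Therefore
\begin{equation}\label{eq:elementary}
q=1-t-v\ge(1-t)^2,\qquad0<v\le t(1-t),\qquad1-2t\le\tau(PQ)\le q,
\end{equation}
where the lower bound for $\tau(PQ)$ comes from $\tau((1-P)(1-Q))\ge0$. In particular, we can define $K>0$ by
\begin{equation}\label{eq:K}
\frac1K=1+\frac{vy'}y=1-\frac v{t(1-t)}+\frac{vx'}x.
\end{equation}
We also need an estimate used in \cite[Lemma 7.11]{BYZ} and in \cite{BKZ}. Since $\tau(Zh^{-2})=\tau(h^{-1/2}k^{-1/2}\cdot k^{-1/2}Zh^{-1/2})$ and $\tau(Z^*Zh^{-2})=v/y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
y|\gamma|^2\le v\,\tau(PQ).
\end{equation}

The following lemma extends the density formula of \cite{BKZ} to profiles.

\begin{lem}\label{lem:density}
The functions $t$ and $G$ are $C^1$ on $\CC$, we have $\db t=K\gamma$, and
\begin{equation}\label{eq:rho}
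\rho:=\db G=\frac{\tau(PQ)}y+(K-1)\frac{|\gamma|^2}v.
\end{equation}
If $x$ is full, then $\partial V_x=G$.
\end{lem}

\begin{proof}
We have $y\,\partial_yt_Z(y)=-v$ and, for fixed $y$, $\db t_Z(y)=\gamma$. Hence the derivative of $t-t_Z(y(t))$ in $t$ equals $1/K$ at $t(\lambda)$. The implicit function theorem gives the first two assertions. For fixed $y$, the identity $Zh^{-1}Z^*=1-Q$ yields
\[
\db\,\tau(h^{-1}Z^*)=\tau(h^{-1})-\tau(h^{-1}Zh^{-1}Z^*)=\tau(PQ)/y.
\]
The dependence of $y$ on $\lambda$ contributes $-(\overline\gamma/y)y'K\gamma=(K-1)|\gamma|^2/v$, which proves \eqref{eq:rho}. If $x$ is full, Lemma \ref{lem:partial} gives
\begin{equation}\label{eq:stationary}
V_x=\tau(\log h)-(1-t)\log y+t\log t+(1-t)\log(1-t)+\int_t^1\log x.
\end{equation}
The partial derivatives of this expression in $y$ and $t$ vanish, so $\partial V_x=G$.
\end{proof}

We now split $\rho$ into two parts. Put
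\[
\theta=\frac{y|\gamma|^2}{qv},\qquad\beta=\frac{(1-t)v}{tq},\qquad\rho_*=\frac{qK}y.
\]
By \eqref{eq:elementary} and \eqref{eq:CS}, we have $0\le\theta\le\tau(PQ)/q\le1$ and $1-\beta=(t(1-t)-v)/(tq)\ge0$. Multiplying \eqref{eq:K} by $y/q$, we obtain
\begin{equation}\label{eq:harmonic}
\frac1{\rho_*}=(1-\beta)\frac xt+\beta x'.
\end{equation}

\begin{prop}\label{prop:split}
We have $\rho=\rho_0+\rho_1$, where
\[
\rho_0=\frac{\tau(PQ)-\theta q}y+\theta(1-\beta)\rho_*\ge0,\qquad
\rho_1=\theta\beta\rho_*=\frac{(1-t)K|\gamma|^2}{tq}\ge0.
\]
Moreover,
\begin{equation}\label{eq:key}
\frac xt\,\rho_0+x'\rho_1\le1.
\end{equation}
\end{prop}

\begin{proof}
The decomposition is a rearrangement of \eqref{eq:rho}. By \eqref{eq:harmonic}, the left side of \eqref{eq:key} equals $(\tau(PQ)-\theta q)/(1-t)+\theta$. This is at most $1$ because $\tau(PQ)\le q\le1-t$.
\end{proof}

In particular, $\rho\le\max\{t/x,1/x'\}$. When $x$ comes from $X_2$, the number $1/x'$ is the value of $\rho_{X_2}$ on the circle $|z|^2=x$, and $t/x$ is its mean over the enclosed disk.

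\begin{lem}\label{lem:mass}
For $0<s<\omega$, the set $\{t\le s\}$ is compact and $\int_{\{t\le s\}}\rho\,dA\le s$. In particular, $\int_\CC\rho\,dA\le1$.
\end{lem}

\begin{proof}
Compactness holds because $\sigma_Z\ge(|\lambda|-\|X_1\|)^2$ for large $|\lambda|$. As $\lambda\to\infty$,
\[
\lambda G=\tau(h^{-1}Z^*Z)+\tau(h^{-1}Z^*X_1)=t+O(1/|\lambda|),
\]
so Green's theorem gives $\int_\CC\rho\,dA\le\omega$. Given $s'\in(s,\omega)$, apply this to a profile with domain $(0,s')$ that agrees with $x$ on $(0,s]$. This change affects neither the set $\{t\le s\}$ nor the values of $\rho$ on it. Now let $s'\downarrow s$.
\end{proof}

Profiles that are linear on an initial interval will serve for comparison. If $x(u)=au$ for $u\le s$, then $y=a(1-t)$ on $\{t\le s\}$. There $K\ge1$ by \eqref{eq:K}, and hence
\begin{equation}\label{eq:linear}
\rho\ge\tau(PQ)/y=y\,\tau(h^{-1}k^{-1})\quad\text{on }\{t\le s\}.
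\end{equation}

\section{Quantitative regularity of $\mu_{X_1+X_2}$}

\subsection{The Young inequality}

\begin{thm}\label{thm:young}
There is an absolute constant $C$ such that $\Ex_c(\mu_X)\le C\Ex_c(\mu_{X_2})$ for every $c>0$. If $\mu_{X_2}$ is absolutely continuous, then so is $\mu_X$, we have $\|\rho_X\|_\infty\le\|\rho_{X_2}\|_\infty$, and
\[
\int_\CC\phi(\rho_X)\,dA\le C\int_\CC\phi(\rho_{X_2})\,dA
\]
for every convex function $\phi:[0,\infty)\to[0,\infty)$ with $\phi(0)=0$.
\end{thm}

Until the proof of the theorem, we keep the setting of Section 3 and fix a full profile $x$. The terms $\rho_0$ and $\rho_1$ are estimated separately.

\begin{lem}\label{lem:rho0}
We have $\int_{\{t<1/4\}}t^{-1}\rho_0\,dA\le4$.
\end{lem}

\begin{proof}
Put $D=\Re(G\,\db t)/t$. We first show that
\begin{equation}\label{eq:D}
|D-\rho_1|\le2\sqrt t\,\rho\quad\text{on }\{t<1/4\}.
\end{equation}
Since $\overline\gamma=\tau(Ph^{-1}Z^*)$, we have
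\[
D-\rho_1=\frac Kt\,\Re\Bigl[\gamma\,\tau\Bigl(\Bigl(1-\frac{1-t}qP\Bigr)h^{-1}Z^*\Bigr)\Bigr].
\]
Here $|\gamma|^2=\theta qv/y$, $\|1-\frac{1-t}qP\|_2^2=t(1-\beta)$, and $\|h^{-1}Z^*\|_2^2=v/y$. As $v\le t\sqrt q$ by \eqref{eq:elementary}, it follows that
\[
|D-\rho_1|^2\le t\,\theta(1-\beta)\rho_*^2.
\]
We always have $\theta\rho_*\le\rho$, so it remains to check that $(1-\beta)\rho_*\le4\rho$. This is clear if $\theta\ge1/4$. If $\theta<1/4$, then $y\rho\ge\tau(PQ)-\theta q\ge1/4$, while \eqref{eq:harmonic} gives $(1-\beta)\rho_*\le t/x\le1/y$. This proves \eqref{eq:D}.

Let $f(t)=(1+2\sqrt t)^2/t$, so that $f(1/4)=16$ and $-tf'(t)=(1+2\sqrt t)/t$. The function $(f(t)-16)_+G$ is Lipschitz and compactly supported, so its $\db$ derivative has integral zero. Taking real parts and using \eqref{eq:D}, we get, with all integrals over $\{t<1/4\}$,
\[
\int(f(t)-16)\rho\,dA=\int\frac{1+2\sqrt t}t\,D\,dA\le\int f(t)\rho\,dA-\int\frac{\rho_0}t\,dA.
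\]
The conclusion follows from Lemma \ref{lem:mass}.
\end{proof}

We turn to $\rho_1$. Put
\[
w=\frac{\tau(Zh^{-2})}{\tau(h^{-2})}=\frac{y\gamma}q,\qquad R=|w|.
\]
Since $|\nabla t|=2K|\gamma|$, we have
\begin{equation}\label{eq:coarea}
\rho_1=\frac R{2x}\,|\nabla t|.
\end{equation}
By \eqref{eq:level}, the set $\{t=s,\ w\ne0\}$ is the regular part of a level set of the real-analytic function $\lambda\mapsto t_{\lambda-X_1}(y(s))$. It is thus a smooth curve, with normal vector $w$. We denote arclength by $\ell$.

\begin{lem}\label{lem:disks}
Let $\Gamma\subset\{t=s,\ w\ne0\}$ be a Borel set, and let
\[
\Gamma^\sharp=\{\lambda-uw(\lambda):\lambda\in\Gamma,\ 0<u<1\}.
\]
Then $\Gamma^\sharp\subset\{t<s\}$ and $\frac1{2\pi}\int_\Gamma R\,d\ell\le A(\Gamma^\sharp)$.
\end{lem}

\begin{proof}
Fix $\lambda\in\Gamma$. For $\zeta\in\CC$, put $h_\zeta=|\zeta-X_1|^2+y(s)$. For $\delta\ge0$, the Cauchy--Schwarz inequality gives
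\begin{equation}\label{eq:tangent}
\begin{aligned}
\tau((h_\zeta+\delta)^{-1})&\ge\frac{\tau(h^{-1})^2}{\tau(h^{-1}(h_\zeta+\delta)h^{-1})}\\
&=\frac{\tau(h^{-1})^2}{\tau(h^{-1})+\tau(h^{-2})(|\zeta-\lambda+w|^2-R^2+\delta)}.
\end{aligned}
\end{equation}
Take $\delta=0$. By \eqref{eq:level}, the open disk with center $\lambda-w$ and radius $R$ lies in $\{t<s\}$.

The rest is the argument of \cite{HK}. The curvature $\kappa$ of the level curve at $\lambda$, measured toward this disk, is at most $1/R$. For $0<r<R$, the point $\lambda$ is the only point of $\{t=s\}$ nearest to $\lambda-rw/R$. So the map $(\lambda,r)\mapsto\lambda-rw/R$ is injective, and its Jacobian is $1-r\kappa\ge1-r/R$. Integration over $0<r<R$ and $\lambda\in\Gamma$ gives $\pi A(\Gamma^\sharp)\ge\frac12\int_\Gamma R\,d\ell$.
\end{proof}

For $s$ near $1$, the area of $\{t<s\}$ can be much larger than $x(s)$. For this reason we keep only the part of the level curve where the density is large. Define
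\[
B=\{t<1/4\}\cup\{\rho>t/x\},\qquad\Gamma_s=B\cap\{t=s,\ w\ne0\}.
\]

\begin{lem}\label{lem:area}
We have $A(\Gamma_s^\sharp)\le C_0\,x(s)$ for $0<s<1$, where $C_0=1200\cdot438^2$.
\end{lem}

\begin{proof}
The statement is unchanged when $X_1$ and $\lambda$ are multiplied by $r>0$ and $x$ by $r^2$. We may therefore assume that $x(s)=s$. A tilde will mark the objects attached to a second profile $\tilde x$.

Suppose that $s<1/4$, and choose $\tilde x(u)=u$ for $u\le s$. Then $\{\tilde t<s\}=\{t<s\}$. On this set, \eqref{eq:linear} and \eqref{eq:elementary} give $\tilde\rho\ge(1-2\tilde t)/(1-\tilde t)\ge2/3$. By Lemma \ref{lem:mass}, its area is at most $3s/2$.

Suppose now that $s\ge1/4$, and choose $\tilde x(u)=2u$ for $u\le(1+s)/2$. By Lemma \ref{lem:mass}, it suffices to prove that
\begin{equation}\label{eq:goal}
\tilde\rho\ge(300\cdot438^2)^{-1}\quad\text{on }\Gamma_s^\sharp.
\end{equation}
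Fix $\lambda\in\Gamma_s$. At this point $y=1-s$, $\tau(h^{-1})=1$, and $\rho>1$. Put $M=\tau(h^{-2})\ge1$ and $N=\tau(h^{-1}k^{-1})\le M$.

\emph{Step 1: consequences of $\rho>1$.} By \eqref{eq:K}, $1/K\ge1-v/(sy)$, that is, $(K-1)(sy-v)\le v$. Also $sy-v=y^2(M-1)$ and $|\gamma|=yMR$. Multiplying \eqref{eq:rho} by $M-1$, we obtain
\[
M-1\le yMN+M^2R^2.
\]
On the other hand, \eqref{eq:CS} reads $M^2R^2\le N(1-yM)$. Together these inequalities give
\begin{equation}\label{eq:good}
N\ge M-1,\qquad M^2(y+R^2)\ge M-1,\qquad R^2\le1/M.
\end{equation}
Since $\tau(|Z|h^{-2})\ge MR$, Jensen's inequality shows that
\[
\tau(h^{-3/2})=\tau\bigl((|Z|^2+y)^{1/2}h^{-2}\bigr)\ge M\sqrt{R^2+y}\ge\sqrt{M-1}.
\]
Hence $\tau(h^{-1}(\sqrt M-h^{-1/2})^2)\le2M-2\sqrt{M(M-1)}\le2$. By Chebyshev's inequality,
\begin{equation}\label{eq:tail}
\tau\bigl(h^{-1}1_{(4/M,\infty)}(h)\bigr)\le8/M.
\end{equation}

\emph{Step 2: a lower bound at $\lambda$.} Put $\epsilon=1/(3M)$, $f=(h+\epsilon)^{-1}$, and $g=(k+\epsilon)^{-1}$. We claim that
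\begin{equation}\label{eq:fg}
\tau(fg)\ge M/300.
\end{equation}
The identity $f-g=(1+\epsilon h^{-1})^{-1}(h^{-1}-k^{-1})(1+\epsilon k^{-1})^{-1}$ and \eqref{eq:good} give $\|f-g\|_2^2\le2(M-N)\le2$. By \eqref{eq:tangent} with $\zeta=\lambda$, we have $\tau(f)=\tau(g)\ge3/4$. Thus
\[
\tau(fg)=\tfrac14\|f+g\|_2^2-\tfrac14\|f-g\|_2^2\ge\tfrac9{16}-\tfrac12=\tfrac1{16},
\]
which proves \eqref{eq:fg} for $M\le18$. Next, $f\ge3M/13$ on the spectral subspace where $h\le4/M$. So \eqref{eq:tail} gives
\[
\tau(fg)=\tau(f^2)-\tfrac12\|f-g\|_2^2\ge\frac{3M}{13}\Bigl(\frac34-\frac8M\Bigr)-1=\frac{9M-148}{52},
\]
which proves \eqref{eq:fg} for $M\ge18$.

\emph{Step 3: moving along the normal.} Let $\zeta=\lambda-uw$ with $0<u<1$. Then $|\zeta-\lambda|^2\le1/M$ by \eqref{eq:good}, and therefore
\begin{equation}\label{eq:compare}
h\le2h_\zeta+2/M,\qquad h_\zeta\le2h+2/M.
\end{equation}
The same inequalities relate $k$ and $k_\zeta=|(\zeta-X_1)^*|^2+y$. By \eqref{eq:tangent}, we have $\tau((h_\zeta+1/M)^{-1})\ge1/2$. By \eqref{eq:compare} and \eqref{eq:tail},
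\[
\tau\bigl((h_\zeta+\tfrac{144}M)^{-1}\bigr)\le2\tau\bigl((h+\tfrac{144}M)^{-1}\bigr)\le2\min\Bigl\{\frac M{144},\ \frac1{36}+\frac8M\Bigr\}\le\frac12.
\]
Hence $\tau((h_\zeta+\delta)^{-1})=1/2$ for some $\delta\in[1/M,144/M]$. By \eqref{eq:level}, this means that $\tilde t(\zeta)=1-(y+\delta)/2<(1+s)/2$ and that $\tilde y=y+\delta$ at $\zeta$. Now \eqref{eq:compare} gives $h_\zeta+\delta\le438(h+\epsilon)$, and likewise $k_\zeta+\delta\le438(k+\epsilon)$. From \eqref{eq:linear} we conclude that
\[
\tilde\rho(\zeta)\ge\delta\,\tau\bigl((h_\zeta+\delta)^{-1}(k_\zeta+\delta)^{-1}\bigr)\ge\frac{\tau(fg)}{438^2M}.
\]
Together with \eqref{eq:fg}, this proves \eqref{eq:goal}.
\end{proof}

\begin{prop}\label{prop:profile}
With $C=C_0+8$, we have
\[
\int_\CC(\rho-c)_+\,dA\le C\int_0^1(1-cx'(s))_+\,ds,\qquad c>0.
\]
\end{prop}

\begin{proof}
Put $\psi=(1-cx')_+$ and $\Lambda=\int_0^1\psi$. Since $x(0+)=0$, we have $1-cx/t\le\Lambda/t$. By \eqref{eq:key},
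\[
\rho-c\le\rho_0(1-cx/t)+\rho_1(1-cx')\le\Lambda\rho_0/t+\rho_1\psi(t).
\]
We use this bound on $B$. Outside $B$ we have $\rho x/t\le1$, and so $\rho-c\le\rho(1-cx/t)\le\Lambda\rho/t$. It follows that
\[
\int_\CC(\rho-c)_+\,dA\le\Lambda\int_{\{t<1/4\}}\frac{\rho_0}t\,dA+\Lambda\int_{\{t\ge1/4\}}\frac\rho t\,dA+\int_B\rho_1\psi(t)\,dA.
\]
The first two terms are at most $4\Lambda$ each, by Lemmas \ref{lem:rho0} and \ref{lem:mass}. By \eqref{eq:coarea} and the coarea formula, the third term equals
\[
\int_0^1\frac{\psi(s)}{2\pi x(s)}\int_{\Gamma_s}R\,d\ell\,ds.
\]
This is at most $C_0\Lambda$ by Lemmas \ref{lem:disks} and \ref{lem:area}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:young}]
We may assume that $X_1$ is not a scalar. Fix $\chi\in C_c^\infty(\CC)$ with $0\le\chi\le1$, supported in $\{|\lambda|\le r\}$, where $r\ge1$. For bounded $X_1$ and a full profile $x$, Proposition \ref{prop:profile} gives
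\begin{equation}\label{eq:weak}
\int V_x\,\db\partial\chi\,dA-c\int\chi\,dA\le C\int_0^1(1-cx')_+.
\end{equation}

If $X_1$ is unbounded, apply \eqref{eq:weak} to $X_1e_j$, where $e_j=1_{[0,j]}(|X_1|)$. These operators converge to $X_1$ in measure, so they are eventually nonscalar, and $t_{\lambda-X_1e_j}\to t_{\lambda-X_1}$ pointwise. For $|\lambda|\le r$, the singular numbers of $\lambda-X_1e_j$ are at most those of $|X_1|+r$. Thus \eqref{eq:sign} gives $\sigma_{\lambda-X_1e_j}\to\sigma_{\lambda-X_1}$ and $\sigma_{\lambda-X_1e_j}\le\sigma_{|X_1|+r}$. The integrand defining $V_x$ is bounded below by $\log x$, so \eqref{eq:weak} extends to $X_1$ by dominated convergence.

Now let $x(t)=\sigma_{X_2}(1-t)$ and $b=\tau(\ker X_2)$. This function is continuous and nondecreasing, vanishes on $(0,b]$, and is analytic on $(b,1)$. Put $J=(0,b]\cup\{t>b:cx'(t)<1\}$ and $E=\{z:|z|^2\in x(J)\}$. Then $\mu_{X_2}(E)\ge|J|$ and $A(E)\le\int_Jx'$, so
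\[
\int_0^1(1-cx')_+\le\Ex_c(\mu_{X_2}).
\]
Choose continuous functions $g_n\ge0$ on $(0,1)$ with $\|g_n-x'-nx(0+)1_{(0,1/n)}\|_1\le1/n$, and set
\[
x_n(t)=\int_0^tg_n+\frac t{n(1-t)}.
\]
Then $t/n\le x_n(t)\le x(t)+2/(1-t)$, so $x_n$ is a full profile. Moreover, $x_n\to x$ pointwise and $\int_0^1(1-cx_n')_+\le\Ex_c(\mu_{X_2})+c/n$. The integrand defining $V_{x_n}$ is bounded below by $\log\sigma_{\lambda-X_1}(t)$. This is integrable over $\{|\lambda|\le r\}\times(0,1)$, by \eqref{eq:total} and the local integrability of $U_{X_1}$. Dominated convergence in \eqref{eq:weak} and Proposition \ref{prop:potential} now yield
\[
\int\chi\,d\mu_X-c\int\chi\,dA\le C\Ex_c(\mu_{X_2}).
\]
The supremum of the left side over $\chi$ is $\Ex_c(\mu_X)$.

Suppose finally that $\mu_{X_2}$ is absolutely continuous. Letting $c\to\infty$ shows that $\mu_X$ is absolutely continuous, and the choice $c=\|\rho_{X_2}\|_\infty$ gives the $L^\infty$ bound. The last assertion follows from $\phi(u)=\phi'(0+)u+\int_{(0,\infty)}(u-c)_+\,d\phi'(c)$.
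\end{proof}

\subsection{The masses of the atoms}

Fix $\lambda_0\in\CC$, and put
\[
T=X_1-\lambda_0,\qquad b=\tau(\ker X_2)<1,\qquad d_n=\tau(\ker T^n)-\tau(\ker T^{n-1})\quad(n\ge1).
\]
All products are taken in $\widetilde{\mathcal A}$. We have $d_n=\rk(T^{n-1}\ker T^n)$. The identity $T^n\ker T^{n+1}=(T^{n-1}\ker T^n)(T\ker T^{n+1})$ shows that $d_{n+1}\le d_n$. Clearly $\sum_{n\ge1}d_n\le1$, so the sum below has finitely many nonzero terms.

\begin{thm}\label{thm:atoms}
We have $\mu_X(\{\lambda_0\})=\sum_{n\ge1}(d_n+b-1)_+$. In particular, the formula in \eqref{eq:normal} is valid at $\lambda_0$ if and only if $d_2\le1-b$.
\end{thm}

As in \cite{BKZ}, we read off the mass from the logarithmic singularity of $U_X$. The new point is the exact order of vanishing of the singular numbers of $T-z$. Recall from \cite{FK} that the numbers
\[
s_u(Y)=\inf\{\|Ye\|:e\text{ a projection},\ \tau(1-e)\le u\},\qquad u>0,
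\]
are finite and nonincreasing in $u$, and vanish for $u\ge\rk Y$. As a function on $(0,1)$ they have the distribution of $|Y|$, and they satisfy
\begin{equation}\label{eq:FK}
s_{u+u'}(Y+Y')\le s_u(Y)+s_{u'}(Y'),\qquad s_{u+u'}(YY')\le s_u(Y)s_{u'}(Y').
\end{equation}
We set $d_0=1$, and we write $\asymp$ when the ratio of two quantities stays between positive constants.

\begin{lem}\label{lem:orders}
If $n\ge0$ and $d_{n+1}<1-u<d_n$, then $s_u(T-z)\asymp|z|^n$ and $\sigma_{T-z}(u)\asymp|z|^{2n}$ as $z\to0$.
\end{lem}

\begin{proof}
Put $p_j(z)=\sum_{i=0}^{j-1}z^iT^{j-1-i}$. This operator commutes with $T$, and
\begin{equation}\label{eq:division}
T^j=z^j+p_j(z)(T-z).
\end{equation}

The upper bound for $s_u(T-z)$ is clear if $n=0$. Let $n\ge1$. The operator $T^{n-1}$ is injective on the range of $e_0=\ker T^n-\ker T^{n-1}$. By intersecting spectral projections of the operators $|T^je_0|$, $j<n$, we find $\delta>0$ and a projection $e\le e_0$ with $\tau(e)>1-u$ such that all $T^je$ are bounded and $\|T^{n-1}\xi\|\ge2\delta\|\xi\|$ on the range of $e$. For small $z$, the operator $p_n(z)$ is then bounded below by $\delta$ on this range. So the range projection $e_z$ of $p_n(z)e$ has trace $\tau(e)$. Since $(T-z)p_n(z)e=-z^ne$, we obtain
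\[
s_u(T-z)\le\|(T-z)e_z\|\le|z|^n/\delta.
\]

For the lower bound, use the polar decomposition to choose $Y\in\widetilde{\mathcal A}$ with $YT^{n+1}=1-\ker T^{n+1}$, and put $W=T^nY$. The operator $F=T^n-WT^{n+1}=T^n\ker T^{n+1}$ has rank $d_{n+1}$. By \eqref{eq:division},
\[
z^n=F+z^{n+1}W+\bigl(Wp_{n+1}(z)-p_n(z)\bigr)(T-z).
\]
Choose $\epsilon>0$ with $d_{n+1}+2\epsilon+u<1$. Then \eqref{eq:FK} gives
\[
|z|^n\le|z|^{n+1}s_\epsilon(W)+s_\epsilon\bigl(Wp_{n+1}(z)-p_n(z)\bigr)\,s_u(T-z).
\]
The coefficient of $s_u(T-z)$ is bounded for $|z|\le1$, again by \eqref{eq:FK}. This proves the first assertion.

For the second, let $Z\ne0$ and $0<u_1<u<u_2<1$. If $u=t_Z(y)$, then
\[
u_2\frac{s_{u_2}(Z)^2}{s_{u_2}(Z)^2+y}\le u\le u_1+(1-u_1)\frac{s_{u_1}(Z)^2}{s_{u_1}(Z)^2+y}.
\]
Solving for $y$, we get
\[
\frac{u_2-u}{1-u}\,s_{u_2}(Z)^2\le\sigma_Z(u)\le\frac u{u-u_1}\,s_{u_1}(Z)^2,
\]
and this is trivially true when $u\ge\rk Z$. It remains to take $Z=T-z$, with $u_1$ and $u_2$ close to $u$.
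\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:atoms}]
If $X_1$ is a scalar, the statement follows from the description of $\mu_{X_2}$ in Section 2. Otherwise, Proposition \ref{prop:potential} gives, for small $z\ne0$,
\[
\frac{U_X(\lambda_0+z)}{\log|z|^2}=\int_0^1\frac{\log\max\{\sigma_{T-z}(t),x(t)\}}{\log|z|^2}\,dt,
\]
where $x(t)=\sigma_{X_2}(1-t)$ vanishes exactly for $t\le b$. Let $z\to0$. By Lemma \ref{lem:orders}, the integrand tends to $\#\{n\ge1:d_n>1-t\}$ for almost every $t<b$, and to $0$ for almost every $t>b$.

To dominate it, fix $t_1\in(b,1)$ such that $1-t_1$ is none of the $d_n$. The numerator is at most the integrable function $\log\max\{\sigma_{|T|+1}(t),x(t)\}$. By monotonicity it is at least $\log\min\{\sigma_{T-z}(t_1),x(t_1)\}$, which is $O(|\log|z||)$ by Lemma \ref{lem:orders}. Therefore
\[
\lim_{z\to0}\frac{U_X(\lambda_0+z)}{\log|z|^2}=\int_0^b\#\{n\ge1:d_n>1-t\}\,dt=\sum_{n\ge1}(d_n+b-1)_+.
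\]
The mean of $U_X$ over the circle $|\lambda-\lambda_0|=r$ is $\int\log\max\{r^2,|\zeta-\lambda_0|^2\}\,d\mu_X(\zeta)$. After division by $\log r^2$, it tends to $\mu_X(\{\lambda_0\})$ as $r\downarrow0$. This identifies the limit.
\end{proof}

\section{Examples}

The first example illustrates the atom formula. The others concern the constant and the hypothesis in Theorem \ref{thm:young}.

\begin{example}
\textbf{Jordan blocks.} If $X_1$ is distributed like a nilpotent Jordan block of size $n$, then $d_1=\dots=d_n=1/n$ at the origin, and $\mu_X(\{0\})=(1-n\rk X_2)_+$. For the direct sum of nilpotent blocks of sizes $2$ and $1$ we get $(b-\frac13)_++(b-\frac23)_+$, in agreement with the direct computation in \cite[Section 4.2]{BKZ}.
\end{example}

\begin{example}
\textbf{Radially decreasing densities.} Suppose that $\rho_{X_2}$ exists and is a nonincreasing function of $|z|$. Then
\[
\|\rho_X\|_p^p\le\Bigl(\frac p{p-1}\Bigr)^{p-1}\|\rho_{X_2}\|_p^p\le\mathrm e\,\|\rho_{X_2}\|_p^p,\qquad1<p<\infty.
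\]
Indeed, $\sigma_{X_2}(1-t)$ is convex and tends to $0$ at $t=0$, so adding $t/(n(1-t))$ produces a convex full profile $x$. For this profile, \eqref{eq:key} gives $\rho\le t/x$, and $s/x(s)$ is nonincreasing. With $r=p-1$, Lemma \ref{lem:mass} yields
\[
\int\rho^p\,dA\le\int_0^1\Bigl(\frac1s\int_0^sx'(u)\,du\Bigr)^{-r}ds\le\Bigl(1+\frac1r\Bigr)^r\int_0^1(x')^{-r}.
\]
The second step is Hardy's inequality with a negative exponent; it follows from Jensen's inequality with weight $u^{1/r}$ and Fubini's theorem. The last integral is at most $\|\rho_{X_2}\|_p^p$. We pass to the limit as in the proof of Theorem \ref{thm:young}, using the lower semicontinuity of the $L^p$ norm.
\end{example}

\begin{example}
\textbf{Majorization for the circular Cauchy operator.} Let $X_2=c_1c_2^{-1}$, where $c_1,c_2$ are $*$-free standard circular operators. We show that $\Ex_c(\mu_X)\le\Ex_c(\mu_{X_2})$ for every $X_1$. As before, we may assume that $X_1$ is bounded and nonscalar. Here $x(t)=t/(1-t)$ by \cite{HS1}, so $y=1$ and $\rho_X=\tau(PQ)$, which is the formula of \cite{HS2}.

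Put $S_n=\sum_{j=1}^n\tau(P^jQ^{n+1-j})$ and $S_0=0$. From $ZP^jZ^*=Q^{j-1}-Q^j$ we obtain $\db\,\tau(P^nZ^*)=S_n-S_{n-1}$. Since $\tau(P^nZ^*)=O(|\lambda|^{1-2n})$ at infinity, Green's theorem gives $\int S_n\,dA=\int S_1\,dA=1$ for all $n\ge1$. Let $\pi_\lambda$ be the probability measure on $(0,1]^2$ with moments $\tau(P^iQ^j)$, and let $\langle F\rangle_{\xi,\zeta}$ denote the mean of $F$ over the interval with endpoints $\xi$ and $\zeta$. We have proved that
\[
\int_\CC\int\xi\zeta\,\langle F\rangle_{\xi,\zeta}\,d\pi_\lambda(\xi,\zeta)\,dA(\lambda)=\int_0^1F
\]
for $F(u)=u^{n-1}$, and hence for all $F\in C[0,1]$. Take $F(u)=(1-c/u^2)_+$. The right side is then $\Ex_c(\mu_{X_2})$. Since $\langle u^{-2}\rangle_{\xi,\zeta}=1/(\xi\zeta)$, the inner integral on the left is at least $(\tau(PQ)-c)_+$. This proves the claim.
\end{example}

\begin{example}
\textbf{Majorization fails in general.} We construct $X_1$, $X_2$, and $c$ with $\Ex_c(\mu_X)>\Ex_c(\mu_{X_2})$. Let
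\[
g(\xi)=\frac{1+4\xi+2\xi^2}{\Delta(\xi)},\qquad\Delta(\xi)=1+4\xi+2\xi^2+\xi^3.
\]
The zeros of $\Delta$ lie in the open left half-plane, and $\Re g(iu)=(1+12u^2)/|\Delta(iu)|^2$ for real $u$. So $g$ maps the right half-plane into itself. For $a>0$, the function $z+i\sqrt a\,g(-i\sqrt a\,z)$ is therefore the reciprocal Cauchy transform of a symmetric probability measure, of variance $2$. Let $X_2$ be $R$-diagonal, with this measure as the symmetrized law of $|X_2|$. The function $x(t)=\sigma_{X_2}(1-t)$ has the parametrization
\[
x=\xi g(\xi),\qquad t=\frac\xi{\xi+ag(\xi)},\qquad Y:=\frac xt=ag(\xi)^2+x,\qquad\xi>0.
\]
For $\xi>0$ we have $0<g<1$, $g'<0$, and $(\xi g)'=(1+8\xi+20\xi^2+14\xi^3)/\Delta^2$. The measure $\mu_{X_2}$ has density $dt/dx$ on the disk $|z|^2<2$. This density exceeds $c:=1/a$ exactly where
\[
\varphi(\xi):=\frac1\xi\biggl(\sqrt{\frac{g-\xi g'}{g+\xi g'}}-g\biggr)>\frac1a.
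\]
The function $\varphi$ is positive, tends to $\sqrt{2/7}$ at infinity, and is analytic at $0$ with $\varphi(\xi)=4\xi^2+O(\xi^3)$. For large $a$, the inequality thus holds exactly for $\xi>\xi_0$, where $\xi_0\sim1/(2\sqrt a)$. If $x_0$ and $t_0$ correspond to $\xi_0$, then
\[
\Ex_c(\mu_{X_2})=1-t_0-c(2-x_0).
\]
As $a\to\infty$, we have $x_0\sim1/(2\sqrt a)$. At this point $Y\sim a$ and $dY/dx=1+2agg'/(\xi g)'\to-1/2$.

Let $X_1$ be $d=\sqrt{a/3}$ times a projection of trace $\epsilon$ that is free from $X_2$. We fix a large $a$ and let $\epsilon\downarrow0$. By \cite[Theorem 3.7]{BKZ}, $\mu_X$ is carried by the closure of
\[
\Omega_\epsilon=\Bigl\{\lambda:\frac{1-\epsilon}{|\lambda|^2}+\frac\epsilon{|\lambda-d|^2}>\frac12\Bigr\}.
\]
Up to errors $o(\epsilon)$, the part of $\Omega_\epsilon$ around $0$ has area $2-2\epsilon+4\epsilon/(d^2-2)$, and the part around $d$ has area $2\epsilon+4\epsilon/(d^2-2)$.

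Near the circle $|\lambda|^2=x_0$, the equation $t=t_Z(y(t))$ is nondegenerate also at $\epsilon=0$, by \eqref{eq:K}. So \eqref{eq:stationary} is smooth in $(\lambda,\epsilon)$ there. Because it is stationary in $t$ and $y$,
\[
\partial_\epsilon U_X(\lambda)\big|_{\epsilon=0}=\log\frac{|\lambda-d|^2+y}{|\lambda|^2+y},\qquad\text{where }|\lambda|^2=x,\quad x+y=Y.
\]
The mean of this function over the circle $|\lambda|^2=x$ is
\[
\Psi(x)=\log\frac{Y+d^2+W}{2Y},\qquad W=\sqrt{(Y+d^2)^2-4d^2x}.
\]
By Green's theorem, $\mu_X(\{|\lambda|^2\le x_0\})=t_0+\epsilon x_0\Psi'(x_0)+o(\epsilon)$. For $E=\overline{\Omega_\epsilon}\setminus\{|\lambda|^2\le x_0\}$, we obtain
\[
\mu_X(E)-cA(E)=\Ex_c(\mu_{X_2})+\epsilon\Bigl(-x_0\Psi'(x_0)-\frac8{a(d^2-2)}\Bigr)+o(\epsilon).
\]
Finally, $W\sim4a/3$ as $a\to\infty$, and
\[
\Psi'(x_0)=\Bigl(\frac1W-\frac1Y\Bigr)\frac{dY}{dx}-\frac{2d^2}{W(Y+d^2+W)}\sim\frac1{8a}-\frac3{16a}=-\frac1{16a}.
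\]
The coefficient of $\epsilon$ is thus asymptotic to $a^{-3/2}/32$. For large $a$ and small $\epsilon$, it follows that $\Ex_c(\mu_X)>\Ex_c(\mu_{X_2})$.
\end{example}

\begin{example}
\textbf{Rotation invariance is not enough.} In this example only, let $X_2$ be a normal operator distributed uniformly on the unit disk, so that $\Ex_1(\mu_{X_2})=0$. Let $X_1$ be a standard semicircular operator and $c_1$ a standard circular operator, both $*$-free from $X_2$. By a theorem of Zhong \cite{Z} (see \cite[Theorem 1.1]{BYZ}), $\mu_{X_1+X_2}$ is the image of $\mu_{c_1+X_2}$ under the map $\lambda\mapsto\lambda+G(\lambda)$. Near the origin, $G=\tau(h^{-1}Z^*)$, where $Z=\lambda-X_2$ and $y>0$ is determined by $\tau(h^{-1})=1$.

At $\lambda=0$ we find $y=1/(\mathrm e-1)$ and $\gamma=0$. So the density of $\mu_{c_1+X_2}$ there is $r=y\tau(h^{-2})=1-1/\mathrm e$. By rotation invariance, $G(\lambda)=r\overline\lambda+o(|\lambda|)$, and the map has Jacobian $1-r^2$ at $0$. Since $r/(1-r^2)>1$, we conclude that $\Ex_1(\mu_{X_1+X_2})>0$.
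\end{example}

\end{document}
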